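# How many directions does the fundamental theorem of affine geometry need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the injective maps $\mathbb R^n\to\mathbb R^m$ that send every line parallel to a vector of a given spanning set $S$ onto a line. No continuity is assumed. We deduce exactly which sets $S$ force such a self-map of $\mathbb R^n$ to be affine, or additive up to a translation. For $n\ge3$, the least number of directions forcing additivity is $\binom{n+1}{2}-\rho(n/2)-1$, where $\rho$ is the Radon–Hurwitz function, except for $n=4,8,16$, where it is $n^2/2$. The case $n=3$ is the five-directions theorem of Artstein-Avidan and Slomka.

## 1. Introduction

A *direction set* is a finite or infinite set $S$ of nonzero, pairwise non-parallel vectors in $\mathbb R^n$. An *$S$-line* is a line parallel to a vector of $S$. An *$S$-collineation* is an injective map $F:\mathbb R^n\to\mathbb R^m$ that maps every $S$-line onto a line. A map $F$ is *affine-additive* if $F-F(0)$ is additive; a continuous affine-additive map is affine.

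We call $S$ **rigid** if every $S$-collineation $\mathbb R^n\to\mathbb R^n$ is affine-additive. Throughout,
$$M=\binom{n+1}{2}.$$

### Previous results

The best previous results that I know are those of Artstein-Avidan and Slomka [AS].

* If $S$ is a basis, every $S$-collineation is a multi-affine polynomial map composed with bijections of the coordinates [AS, Theorem 1.3].
* For $n+1$ directions in general position, these bijections are additive and the degree is at most $\lceil n/2\rceil$ [AS, Theorem 1.4]. Whether this degree is attained for odd $n\ge5$ was left open.
* Any five directions in general position in $\mathbb R^3$ form a rigid set [AS, Theorem 1.6].
* In $\mathbb R^n$, one explicit set of $M+1$ directions is rigid [AS, §2.7]. A parameter count in [AS, §2.6] suggests that $M$ directions are needed in general.

Khare and Tikaradze [KT] and Khare and Sah [KS] solved a related but different problem. For a function already assumed affine on every axis-parallel line, $\binom n{\lfloor n/2\rfloor}$ further test lines through the origin are necessary and sufficient to force it to be affine ($n\geq3$). Here we test whole parallel classes, and we assume nothing about how $F$ parametrizes the image of a line.

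### New results

If $r=2^{4a+b}c$ with $c$ odd and $0\le b\le3$, put $\rho(r)=8a+2^b$. Put $\rho(r)=0$ if $r$ is not an integer. For $n\ge3$ define
$$\kappa(n)=\min\{\rho(n/2)+1,\ n/2\},\qquad d(n)=M-\kappa(n).$$
Thus $d(n)=M-\rho(n/2)-1$ unless $n\in\{4,8,16\}$, in which case $d(n)=n^2/2$.

**Theorem A.** *Let $n\ge3$. The least size of a rigid set in $\mathbb R^n$ is exactly $d(n)$. More precisely:*

1. *There is a rigid set of $d(n)$ integer vectors.*
2. *If $|S|<d(n)$, then some polynomial automorphism of $\mathbb R^n$ of degree two is an $S$-collineation.*

| $n$ | 3 | 4 | 5 | 6 | 7 | 8 | 12 | 16 | 32 |
|---|---|---|---|---|---|---|---|---|---|
| sufficient by [AS] | 5 | 11 | 16 | 22 | 29 | 37 | 79 | 137 | 529 |
| exact number $d(n)$ | 5 | 8 | 14 | 19 | 27 | 32 | 75 | 128 | 518 |

A continuous bijection of $\mathbb R^n$ that maps a line into a line maps it onto that line [AS, Proposition 4.4]. So $d(n)$ is also the exact number for continuous bijections that map $S$-lines *into* lines.

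The proof rests on a classification of all $S$-collineations. To state it, suppose that $S$ spans $\mathbb R^n$, and use coordinates with respect to a basis $e_1,\dots,e_n\in S$. Form a graph with vertex set $S$ by joining each non-basis vector $v$ to those $e_i$ for which $v_i\ne0$. Choose a spanning tree in each component. Working outwards from a root of each tree, rescale the vectors of $S$, including the basis vectors, so that
$$v_i=1\quad\text{whenever }\{v,e_i\}\text{ is a tree edge}.$$
This standard normalization from matroid theory does not change the $S$-lines. We call the resulting coordinates *normal*.

For a component $C$, let $K_C\subseteq\mathbb R$ be the field generated by the normal coordinates of its vectors. If the original vectors are rational, all the rescalings can be taken rational, so $K_C=\mathbb Q$. Let $C(i)$ be the component of $e_i$. A **twist** of $S$ is a map
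$$\Phi(x)=\big(f_{C(1)}(x_1),\dots,f_{C(n)}(x_n)\big),$$
where each $f_C$ is a bijection of $\mathbb R$ fixing $0$ and $1$, and where, whenever $|C|>1$,
$$f_C(s+t)=f_C(s)+f_C(t),\qquad f_C(at)=f_C(a)f_C(t)\qquad(s,t\in\mathbb R,\ a\in K_C).\tag{1}$$

**Theorem B.** *Let $n\ge 2$ and let $S$ span $\mathbb R^n$. A map $F:\mathbb R^n\to\mathbb R^m$ is an $S$-collineation if and only if $F=P\circ\Phi$, where $\Phi$ is a twist of $S$ and $P$ is an injective polynomial map whose restriction to every $\Phi(S)$-line is affine. In fixed normal coordinates this factorization is unique.*

Let $I(S)$ be the space of real quadratic forms vanishing on $S$. A space of quadratic forms is *nonsingular* if all its nonzero members are nondegenerate. We call $S$ **regular** if $I(S)$ is nonsingular, that is, if $S$ lies on no singular real quadric.

For $n\ge3$, a regular set spans $\mathbb R^n$, since otherwise $I(S)$ contains the square of a nonzero linear form. It also has only one component, since otherwise $I(S)$ contains some $x_ix_j$. We write $K$ for the field of this component.

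**Theorem C.** *Let $n\ge3$ and let $S$ be any direction set in $\mathbb R^n$.*

* **(a)** *Every continuous $S$-collineation $\mathbb R^n\to\mathbb R^n$ is affine if and only if $S$ is regular.*
* **(b)** *$S$ is rigid if and only if $S$ is regular and so is $\Phi(S)$ for every twist $\Phi$. For finite or countable regular $S$, the sets $\Phi(S)$ are exactly the conjugates $\sigma(S)$, in normal coordinates, under the field embeddings $\sigma:K\to\mathbb R$.*
* **(c)** *A regular set $S$ is rigid if $S\subset\mathbb Q^n$, or if $\dim I(S)\le1$, or if $n$ is odd.*
* **(d)** *Every $S$-collineation $\mathbb R^n\to\mathbb R^n$ is affine if and only if $S$ is regular and $K=\mathbb R$.*
* **(e)** *For $m>n$, every $S$-collineation $\mathbb R^n\to\mathbb R^m$ is affine-additive if and only if $I(S)=0$. The least size of such a set is $M$.*

So the parameter count of [AS] is exact for maps into a larger space, but never for self-maps with $n\geq 3$. For randomly chosen directions there is a different threshold.

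**Theorem D.** *Let $n\ge3$. If $N\ge M-1$, almost every $N$-tuple of vectors in $\mathbb R^n$ is rigid. If $N\le M-2$, almost no $N$-tuple is rigid.*

Section 6 gives eight explicit directions that are rigid in $\mathbb R^4$, and it answers the degree question of [AS].

Besides textbook facts on Stiefel–Whitney classes [MS], we use three published results.

* **Hurwitz–Radon** (see [ALP]). There are $\rho(r)$ real $r\times r$ matrices all of whose nontrivial real linear combinations are invertible.
* **Adams–Lax–Phillips** [ALP]. A nonsingular space of quadratic forms on $\mathbb R^n$ has dimension at most $\rho(n/2)+1$.
* **Bertini's theorem for complete intersections** [H, II, Theorem 8.18 and Exercise 8.4]. Let $1\le k\le n-2$. For a nonempty Zariski-open set of $k$-tuples of complex quadratic forms, the common zero set in $\mathbb{CP}^{n-1}$ is smooth and irreducible, and its homogeneous ideal is generated by the $k$ forms.

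## 2. Proof of Theorem B

The following lemma is a form of [AS, Theorem 2.7], and Step 1 below reproves [AS, Theorem 1.3]. We include short proofs because we need the more precise identity (3).

**Lemma 1.** *Let $F$ be an $S$-collineation, let $u,v\in S$ be distinct, let $\ell$ be a line parallel to $u$, and let $s\in\mathbb R$. Then the bijection*
$$\tau:F(\ell)\to F(\ell+sv),\qquad F(x)\mapsto F(x+sv),$$
*is affine.*

*Proof.* Assume $s\ne0$. Put $L_j=F(\ell+jsv)$ for $j=0,1,2$, and $T_x=F(x+\mathbb Rv)$ for $x\in\ell$. The lines $L_j$ are pairwise disjoint, and so are the lines $T_x$. Each $T_x$ meets $L_j$ in the point $F(x+jsv)$, and these points fill $L_j$.

If two of the $L_j$ lie in a plane, that plane contains every $T_x$, and hence all three $L_j$. Then the $L_j$ are parallel, the $T_x$ are parallel, and $\tau$ is a translation.

Otherwise the $L_j$ are pairwise skew. The affine 3-space spanned by $L_0$ and $L_1$ contains every $T_x$, and hence $L_2$. In its projective closure, the map
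$$\overline L_0\to\overline L_1,\qquad p\mapsto\langle p,\overline L_2\rangle\cap\overline L_1$$
is a projective isomorphism. It extends $\tau$, because $T_x$ lies in the plane spanned by $F(x)$ and $L_2$. Since $\tau$ maps $L_0$ onto $L_1$, the point at infinity goes to the point at infinity. Hence $\tau$ is affine. ∎

Let $F$ be an $S$-collineation, and use normal coordinates.

**Step 1: the polynomial.** For $u\in S$, define a bijection $f_u$ of $\mathbb R$, fixing $0$ and $1$, by
$$F(tu)=F(0)+f_u(t)\big(F(u)-F(0)\big).\tag{2}$$
Let $H_u$ be the span of $S\setminus\{u\}$. For $x\in H_u$, the map $F(tu)\mapsto F(x+tu)$ is a composition of finitely many maps from Lemma 1, so it is affine. Therefore
$$F(x+tu)=F(x)+f_u(t)\big(F(x+u)-F(x)\big)\qquad(x\in H_u,\ t\in\mathbb R).\tag{3}$$

Put $\Phi(x)=(f_{e_1}(x_1),\dots,f_{e_n}(x_n))$ and $P=F\circ\Phi^{-1}$. Then $P$ is injective. By (3), with $u=e_i$ and $x_i=0$, the map $P$ is affine in each variable separately. Expanding in one variable at a time shows that $P$ is a polynomial map.

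**Step 2: additivity.** Suppose $u$ lies in a component with more than one vertex. Then $u\in H_u$. This is clear for a non-basis vector. A basis vector adjacent to $v$ is a linear combination of $v$ and the other basis vectors. Thus $H_u=\mathbb R^n$.

For $s\ne0$, it follows that $F(tu)\mapsto F((s+t)u)$ is an affine self-map of the line $F(\mathbb Ru)$. It has no fixed point, since $F$ is injective, so it is a translation. Hence $f_u(s+t)-f_u(t)$ does not depend on $t$. Taking $t=0$ shows that $f_u$ is additive.

**Step 3: the non-basis directions.** Let $v\in S$ be a non-basis vector and put $w=\Phi(v)$. For each $i$, either $v_i=0$ or $f_{e_i}$ is additive. So for $\lambda\in\mathbb Q$,
$$\Phi(x+\lambda tv)=\Phi(x)+\lambda\Phi(tv).$$
Apply (3) with $u=v$ and with $\lambda t$ in place of $t$, and write $y=\Phi(x)$. We obtain
$$P\big(y+\lambda\Phi(tv)\big)=P(y)+\lambda f_v(t)\big(P(y+w)-P(y)\big)\tag{4}$$
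for all $y\in\mathbb R^n$, $t\in\mathbb R$ and $\lambda\in\mathbb Q$. Both sides are polynomial in $\lambda$, so (4) holds for all real $\lambda$.

With $t=1$, (4) says that $P$ is affine on every line parallel to $w$. With $\lambda=1$ and $y=0$, it then gives $P(\Phi(tv))=P(f_v(t)w)$. By injectivity of $P$,
$$f_{e_i}(tv_i)=f_v(t)\,f_{e_i}(v_i)\qquad(t\in\mathbb R,\ 1\le i\le n).\tag{5}$$

On a tree edge we have $v_i=1$, and (5) gives $f_{e_i}=f_v$. So all $f_u$ with $u$ in one component $C$ equal a single function $f_C$. If $|C|>1$, the set
$$\{a\in\mathbb R: f_C(at)=f_C(a)f_C(t)\text{ for all }t\}$$
contains $1$ and is closed under differences, products and inverses of nonzero elements. By (5) it contains the coordinates of the vectors of $C$, so it contains $K_C$. Thus $\Phi$ is a twist, and $F=P\circ\Phi$ has the stated form.

**Step 4: converse and uniqueness.** Let $\Phi$ be any twist. If $v\in C$ and $|C|>1$, then (1) gives
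$$\Phi(x+tv)=\Phi(x)+f_C(t)\Phi(v).$$
If $C=\{e_i\}$, then $\Phi$ maps each line parallel to $e_i$ onto a line parallel to $e_i=\Phi(e_i)$. So $\Phi$ maps $S$-lines onto $\Phi(S)$-lines. An injective map that is affine on a line maps it onto a line. Hence every $P\circ\Phi$ as in the theorem is an $S$-collineation.

In any such factorization, (2) holds for $u=e_i$ with $f_{C(i)}$ in place of $f_u$. So $F$ determines $\Phi$, and therefore $P$. ∎

## 3. Proof of Theorem C

A polynomial $p$ is affine on all lines parallel to $v$ exactly when $\partial_v^2p=0$. This condition passes to the homogeneous parts and the derivatives of $p$. For a quadratic form $q$, it says that $q(v)=0$.

**Lemma 2.** *If $S$ is not regular, some polynomial automorphism of degree two is an $S$-collineation.*

*Proof.* Take a nonzero degenerate $q\in I(S)$ and a vector $a\ne0$ in its radical, so that $q(x+ta)=q(x)$ for all $x,t$. The map $G(x)=x+q(x)a$ has inverse $x\mapsto x-q(x)a$ and is affine on every $S$-line. ∎

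The next result shows that, for polynomial maps, these shears are the only obstruction.

**Proposition 3.** *Let $n\geq3$ and let $S$ be regular. An injective polynomial map $P:\mathbb R^n\to\mathbb R^n$ that is affine on every $S$-line is affine.*

*Proof.* Fix $v\in S$. The map $q\mapsto\nabla q(v)$ is injective on $I(S)$, by nonsingularity. Its image lies in $v^\perp$, because $\langle\nabla q(v),v\rangle=2q(v)=0$. Hence $\dim I(S)<n$.

Suppose a coordinate of $P$ has degree at least three. Differentiating its top homogeneous part, if necessary, gives a nonzero cubic form $c$ with $\partial_v^2c=0$ for all $v\in S$. Then $u\mapsto\partial_uc$ is a linear map $\mathbb R^n\to I(S)$. By the dimension bound, $\partial_ac=0$ for some $a\ne0$. So $a$ lies in the radical of every form $\partial_uc$. By regularity all these forms vanish, and $c=0$, a contradiction.

Thus $P(x)=b+Lx+B(x,x)$, with $L$ linear and $B$ symmetric bilinear. We use the midpoint identity familiar from the quadratic case of the Jacobian conjecture:
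$$P(x+u)-P(x-u)=2Lu+4B(x,u).\tag{6}$$
Taking $x=0$ shows that $L$ is injective, and hence invertible.

Let $U$ be the span of the values of $B$, and suppose $U\ne0$. Choose $u\ne0$ with $Lu\in U$. The linear map $x\mapsto B(x,u)$ is onto $U$. Indeed, otherwise some linear functional $\varphi$, nonzero on $U$, satisfies $\varphi(B(x,u))=0$ for all $x$. Then $\varphi(B(x,x))$ is a nonzero degenerate member of $I(S)$, which is impossible.

We can therefore choose $x$ so that the right side of (6) is zero. This contradicts injectivity. Hence $B=0$. ∎

**Lemma 4.** *Let $\Bbbk\subset\mathbb R$ be a countable field and $\sigma:\Bbbk\to\mathbb R$ a field embedding. There is an additive bijection $f$ of $\mathbb R$ with $f(1)=1$ and $f(at)=\sigma(a)f(t)$ for $a\in\Bbbk$, $t\in\mathbb R$. If $S\subset\Bbbk^n$ and $\sigma(S)$ is not regular, then $S$ is not rigid.*

*Proof.* The dimension of $\mathbb R$ is the continuum both over $\Bbbk$ and over $\sigma(\Bbbk)$. Choose a basis containing $1$ for each structure, match the two bases with $1\mapsto1$, and extend semilinearly. This gives $f$.

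Let $\Phi$ apply $f$ to every coordinate. It maps $S$-lines onto $\sigma(S)$-lines. If $G$ is given by Lemma 2 for $\sigma(S)$, then $G\circ\Phi$ is an $S$-collineation. If it were affine-additive, so would be $G=(G\circ\Phi)\circ\Phi^{-1}$, which has degree two. ∎

*Proof of Theorem C.* By Lemma 2, regularity is necessary in (a), (b) and (d). So let $S$ be regular, and use normal coordinates. Since $S$ has one component, a twist $\Phi$ applies a single additive bijection $f$ to every coordinate. Moreover $\Phi(S)=\sigma(S)$, where $\sigma=f|_K$ is a field embedding. We write $S$-collineations as $F=P\circ\Phi$, as in Theorem B.

(a) If $F$ is continuous, then so is $f$, by (2). Hence $f$ is the identity and $F=P$. Apply Proposition 3.

(b) If $\Phi(S)$ is regular, then $P$ is affine by Proposition 3, so $F$ is affine-additive. If some $\Phi(S)$ is not regular, take $G$ from Lemma 2 for $\Phi(S)$. As in Lemma 4, $G\circ\Phi$ is an $S$-collineation that is not affine-additive. If $S$ is at most countable, so is $K$, and by Lemma 4 every embedding $K\to\mathbb R$ comes from a twist.

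(c) If $S$ is rational, then $K=\mathbb Q$ and $\sigma(S)=S$, so (b) applies.

In general, $I(S)$ is the solution space of a linear system with coefficients in $K$. So it has a basis of forms defined over $K$, and applying $\sigma$ to this basis gives a basis of $I(\sigma(S))$. Since $\sigma$ takes a nonzero determinant to a nonzero determinant, $\sigma(S)$ is regular whenever $\dim I(S)\le1$.

If $n$ is odd, then $\det(-q)=-\det q$. Every two-dimensional space of forms therefore has a nonzero degenerate member, and regularity forces $\dim I(S)\le1$.

(d) If $K=\mathbb R$, then $f$ is a field automorphism of $\mathbb R$, hence the identity, and Proposition 3 applies. If $K\ne\mathbb R$, there is a $K$-linear bijection $f\ne\mathrm{id}$ of $\mathbb R$ with $f(1)=1$. Its twist is an $S$-collineation that is not affine.

(e) Now let $S$ be arbitrary. If $0\ne q\in I(S)$, then $x\mapsto(x,q(x),0,\dots,0)$ is an $S$-collineation that is not affine-additive. If $I(S)=0$, then $S$ is regular and, as in (c), $I(\Phi(S))=0$. The Hessian form of any coordinate of $P$ at any point belongs to $I(\Phi(S))$. So $P$ is affine and $F$ is affine-additive.

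Finally, for finite $S$ we have
$$\dim I(S)\ge M-|S|,\tag{7}$$
and no nonzero quadratic form vanishes on the $M$ vectors $e_i$ and $e_i+e_j$ ($i<j$). ∎

## 4. The lower bound in Theorem A

The members of $I(S)$ have a common real zero. In dimensions $4$, $8$ and $16$, this lowers the Adams–Lax–Phillips bound by one. The proof uses the bundle of positive eigenspaces, a standard tool for real quadrics (see, for example, [AL]).

**Lemma 5.** *A nonsingular space $W$ of quadratic forms on $\mathbb R^{2r}$ with a common zero $z\ne0$ has dimension at most $r$.*

*Proof.* Suppose not. Passing to a subspace, assume $\dim W=r+1$. Let $\Sigma$ be the unit sphere of $W$ for some inner product, and let $\pi:\Sigma\to\mathbb{RP}^r$ be the double cover.

For $q\in\Sigma$, let $E_q$ be the sum of the eigenspaces of the matrix of $q$ with positive eigenvalues. No eigenvalue vanishes, so these spaces form a vector bundle $E$ over $\Sigma$, and there is an orthogonal decomposition
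$$\mathbb R^{2r}=E_q\oplus E_{-q}.\tag{8}$$
Since $\Sigma$ is connected, $E$ has rank $r$.

The orthogonal projection of $z$ to $E_q$ is never zero, for otherwise $z\in E_{-q}$ and $q(z)<0$. So $E$ has a nowhere vanishing section, and $w_r(E)=0$. As $\Sigma$ is an $r$-sphere, the total Stiefel–Whitney class is $w(E)=1$.

For a bundle $V$ over $\Sigma$, let $\pi_*V$ be the bundle over $\mathbb{RP}^r$ with fibre $V_q\oplus V_{-q}$ at $\{\pm q\}$. By (8), $\pi_*E$ is trivial. Let $\varepsilon^r$ denote a trivial bundle of rank $r$, and put $T=\pi_*\varepsilon^r$. Splitting into even and odd parts gives $T\cong\varepsilon^r\oplus\gamma^{\oplus r}$, where $\gamma$ is the tautological line bundle. Therefore
$$w_r(T)=w_1(\gamma)^r\ne0.$$
We obtain a contradiction by showing that $w(\pi_*E)=w(T)$.

Let $D\subset\Sigma$ be a closed spherical cap disjoint from $-D$, and let $D'$ be the closure of its complement. Trivialize $E$ over the discs $D$ and $D'$, and let $g:\partial D\to GL_r(\mathbb R)$ be the transition function. Identify $D$ with $\pi(D)$, and let $Y$ be the closure of $\mathbb{RP}^r\setminus D$.

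Both $\pi^{-1}(Y)$ and $-D$ lie in $D'$. So our trivializations identify $\pi_*E$ with $T$ over $Y$, and also over $D$. Trivialize $T|_D$ using the two sheets $D$ and $-D$, in that order. Then $\pi_*E$ is obtained from $T$ by cutting along $\partial D$ and regluing with $\operatorname{diag}(g,I)$.

By Tietze's theorem, there is a continuous map $h:\mathbb{RP}^r\to\Sigma$ that is the identity on $D$ and maps $Y$ into the disc $D'$. The bundle $h^*E$ is obtained from $\varepsilon^r$ by regluing along $\partial D$ with $g$.

Consequently $\pi_*E\oplus\varepsilon^r$ and $T\oplus h^*E$ are obtained from $T\oplus\varepsilon^r$ by regluing with
$$\operatorname{diag}(g,I,I)\quad\text{and}\quad\operatorname{diag}(I,I,g),$$
respectively. These two functions are homotopic: conjugate by the rotations through angles $0\le\theta\le\pi/2$ that mix the first and third blocks. So the two bundles are isomorphic, and
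$$w(\pi_*E)=w(T)\,h^*w(E)=w(T).\qquad∎$$

*Proof of Theorem A(2).* If $S$ is regular, then $I(S)$ is nonsingular and has a nonzero common zero. The Adams–Lax–Phillips theorem, together with Lemma 5 when $n$ is even, gives $\dim I(S)\le\kappa(n)$. By (7), $|S|\ge d(n)$. A smaller set is therefore not regular, and Lemma 2 applies. ∎

## 5. The upper bound in Theorem A, and Theorem D

A space of quadratic forms need not equal $I(S)$ for any $S$. The next lemma achieves this after a small perturbation.

**Lemma 6.** *Let $1\le k\le n-2$. Let $q_1,\dots,q_k$ be real quadratic forms with a common real zero at which their gradients are linearly independent. Let $\mathcal U$ be an open neighbourhood of their span in the Grassmannian of $k$-dimensional spaces of forms. Then there is a nonempty open set of $(M-k)$-tuples $S$ of pairwise non-parallel vectors such that $I(S)\in\mathcal U$.*

*Proof.* By the implicit function theorem, every real $k$-tuple sufficiently close to $(q_1,\dots,q_k)$ also has a common real zero with independent gradients. A nonempty Zariski-open set of complex tuples meets every nonempty open set of real tuples. So we may perturb the forms so that they satisfy the conclusion of Bertini's theorem, their span $W$ lies in $\mathcal U$, and they still have a real zero $z$ with independent gradients.

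Let $X\subset\mathbb C^n$ be their common zero set, which is an irreducible cone, and let $Z=X\cap\mathbb R^n$. Near $z$, the set $X$ is the graph of a holomorphic map of $n-k$ of the coordinates, and this map is real at real points. A polynomial vanishing on $Z$ therefore vanishes on a neighbourhood of $z$ in $X$. By irreducibility it vanishes on $X$. Since $q_1,\dots,q_k$ generate the ideal of $X$, the real quadratic forms vanishing on $Z$ are exactly the members of $W$.

It follows that the functionals $q\mapsto q(v)$, for $v\in Z$, span the annihilator of $W$, which has dimension $M-k$. Choose a tuple $S_0$ of $M-k$ vectors of $Z$ whose functionals form a basis of this annihilator. Then $I(S_0)=W$.

For tuples $S$ near $S_0$, the functionals remain independent. In particular the vectors are nonzero and pairwise non-parallel. The common kernel $I(S)$ depends continuously on $S$, so it stays in $\mathcal U$. ∎

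*Proof of Theorem A(1).* Put $k=\kappa(n)$, so that $1\le k\le n-2$. We first construct a $k$-dimensional nonsingular space with a nonzero common real zero.

If $n$ is odd, then $k=1$. Take the span of an indefinite nondegenerate form.

If $n=2r$, then $k-1=\min\{\rho(r),r-1\}$. Choose $r\times r$ matrices $A_1,\dots,A_{k-1}$ whose nontrivial linear combinations are invertible. On $\mathbb R^r\times\mathbb R^r$ take the $k$ forms
$$|x|^2-|y|^2,\qquad 2\langle A_jx,y\rangle\quad(1\le j\le k-1).$$
The combination with coefficients $a,a_1,\dots,a_{k-1}$ has matrix
$$\begin{pmatrix}aI&A^{T}\\ A&-aI\end{pmatrix},\qquad A=\sum_j a_jA_j.$$
Its square is $\operatorname{diag}(a^2I+A^TA,\ a^2I+AA^T)$, which is invertible unless all the coefficients vanish. For a common zero, take a unit vector $x$ and a unit vector $y$ orthogonal to $A_1x,\dots,A_{k-1}x$. This is possible because $k-1<r$.

The gradients of a basis of a nonsingular space are independent at every nonzero point. Also, the nonsingular spaces form an open subset $\mathcal U$ of the Grassmannian, by compactness of the unit sphere. Lemma 6 now gives a nonempty open set of regular $d(n)$-tuples. Choose a rational tuple in it and clear denominators. By Theorem C(c), the resulting set is rigid. ∎

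*Proof of Theorem D.* Let $N\ge M-1$. Form the $M\times M$ matrix whose rows are the values of the quadratic monomials at the first $M-1$ vectors of $S$ and at a variable point $x$. Its determinant is a quadratic form $q_S(x)$. When nonzero, $q_S$ spans the space of forms vanishing on those $M-1$ vectors.

The discriminant of $q_S$ is a polynomial in $S$. It is not identically zero, by Lemma 6 with $k=1$, applied to an indefinite nondegenerate form. Outside its zero set, $q_S$ is nondegenerate and $I(S)\subseteq\mathbb Rq_S$. So $S$ is rigid by Theorem C(c).

Now let $N\le M-2$. We claim that there is a nonempty open set of non-regular $N$-tuples. Subsets of non-regular sets are non-regular, so we may assume $N=M-2$. If $n$ is odd, no such tuple is regular, by (7). If $n$ is even, put $R=x_4^2+\dots+x_n^2$ and
$$q_1=x_1x_2+x_3^2+R,\qquad q_2=x_1x_3-x_2^2+R.$$
These forms vanish at $e_1$, have independent gradients there, and have determinants of opposite signs. Every two-dimensional space near their span contains forms with determinants of opposite signs, and hence a nonzero degenerate form. Lemma 6 with $k=2$ proves the claim.

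Choose a non-regular $N$-tuple $S'$ whose $nN$ coordinates are algebraically independent over $\mathbb Q$. Almost every $N$-tuple $S$ also has algebraically independent coordinates. For such $S$, the field generated by its coordinates has an embedding $\sigma$ into $\mathbb R$ with $\sigma(S)=S'$. By Lemma 4, $S$ is not rigid. ∎

## 6. Examples

**Eight directions in $\mathbb R^4$.** For $s\ne0$ let
$$S_s=\{(1,t,t^2,t^3):t=-3,-2,\dots,3\}\cup\{(1,0,s,0)\}.$$
A quadratic form restricts to a polynomial of degree at most six on the curve $(1,t,t^2,t^3)$. So a form vanishing on the first seven vectors vanishes on the whole curve, and equals
$$a(x_1x_3-x_2^2)+b(x_1x_4-x_2x_3)+c(x_2x_4-x_3^2)$$
for some $a,b,c$. Its Hessian determinant is $(ac-b^2)^2$. Vanishing on the eighth vector means $a=sc$, and the determinant becomes $(sc^2-b^2)^2$. Thus $S_s$ is regular exactly when $s<0$.

By Theorem C(c), **$S_{-1}$ is a rigid set of eight directions**. By Theorem A, no seven directions in $\mathbb R^4$ are rigid.

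**Conjugates matter.** The set $S_{-\sqrt2}$ is regular, so its continuous collineations $\mathbb R^4\to\mathbb R^4$ are all affine. Its conjugate $S_{\sqrt2}$ is not regular, so $S_{-\sqrt2}$ is not rigid, by Lemma 4. Hence the condition on conjugates in Theorem C(b) cannot be omitted.

**General position is not enough when $n\ge4$.** The vectors $(1,t,\dots,t^{n-1})$, $t\in\mathbb R$, are in general position, and the degenerate form $x_1x_3-x_2^2$ vanishes on all of them. By Lemma 2, for $n\geq4$ no number of directions guarantees rigidity under a general position hypothesis alone.

**The degree question of [AS].** Let $n\ge3$ be odd and $S=\{e_1,\dots,e_n,e_1+\dots+e_n\}$. Put
$$p(x)=x_n\prod_{j=1}^{(n-1)/2}(x_{2j-1}-x_{2j}),\qquad F(x)=x+p(x)(e_1+e_2).$$
Along each $S$-line only one linear factor of $p$ varies, so $F$ is affine on every $S$-line. Since $p$ is constant in the direction $e_1+e_2$, the map $F$ has inverse $x\mapsto x-p(x)(e_1+e_2)$. Thus $F$ is an $S$-collineation of degree $\lceil n/2\rceil$. This extends [AS, Example 2.1] and shows that the degree bound in [AS, Theorem 1.4] is attained in every odd dimension, which answers the question at the end of [AS, §2.5].
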